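\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Cur}{\operatorname{Cur}}
\newcommand{\ep}{\epsilon}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\begin{center}
{\large 2-Form Gauge Algebras and a Non-Perturbative ``No Go''\\ for Yang-Mills Relativistic Actions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The known obstructions to a non-Abelian Kalb-Ramond gauge symmetry assume either a particular form of the transformations or an expansion around a free action. We remove both assumptions. In $D\geq4$ dimensions we consider all local, Poincar\'e covariant gauge transformations that close, off shell or on shell, on a field-independent bracket with any finite number of derivatives. Using the structure theory of Lie pseudoalgebras, we show that, modulo a solvable ideal, only Yang-Mills transformations, diffeomorphisms and volume-preserving diffeomorphisms can occur.

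Our main result is that the gauge transformations of $p$-form potentials with $2\leq p\leq D-2$ always generate a nilpotent ideal, even in the presence of matter and Yang-Mills fields. They therefore act trivially on any curvature that transforms unitarily, which excludes a non-Abelian Yang-Mills action for them. The range of $p$ cannot be enlarged, and ``nilpotent'' cannot be replaced by ``Abelian''.
\end{abstract}

\section{Introduction}

The Kalb-Ramond (KR) field \cite{kr} is the gauge potential to which strings couple. Like its analogues of higher degree, it transforms as
\begin{equation}
B\to B+d\beta , \label{kr}
\end{equation}
with a parameter $\beta$ that is itself a form of positive degree. Which Lie algebras can such parameters generate, once (\ref{kr}) is completed by field-dependent terms?

Botta Cantcheff \cite{bc} constructed the algebra $[\beta,\beta']_\mu=[\beta_\mu,\beta'_\mu]$, with one copy of a Lie algebra for each space-time direction. He showed that neither this algebra nor its Yang-Mills action is Lorentz invariant in the non-Abelian case. This leaves open all other brackets, in particular those with derivatives. An earlier obstruction, due to Teitelboim \cite{teit}, applies when $B$ is a connection for the transport of strings.

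The strongest general results are perturbative. Henneaux and Knaepen \cite{hk} listed the first-order deformations of the free action for forms of degree $2\leq p\leq D-1$. None of them deforms the gauge algebra at that order, although the algebra may become non-Abelian at second order. Related theorems cover topological mass generation \cite{mass} and chiral 2-forms \cite{bhs}; the latter work explicitly leaves non-perturbative possibilities aside. In known interacting models the tensor transformations commute \cite{ft}, or St\"uckelberg fields are present \cite{bk}. For theories based on a finite-dimensional central crossed module, a local reduction to ordinary connections and tensor fields is given in \cite{fb}.

We answer the question without an action, a coupling constant or an ansatz for the bracket. We assume that the bracket is local, covariant and independent of the fields, the last condition being what it means for the parameters to form a Lie algebra. We prove that, for $2\leq p\leq D-2$, the tensor gauge transformations generate a nilpotent ideal. Its class is at most the number of components of the parameters, whatever the number of derivatives. Since only field equations enter, the result also applies to non-Lagrangian theories. It does not follow from \cite{hk}, because it is false for $p=D-1$, where the theorem of \cite{hk} still holds.

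Our tool is the theory of finite Lie pseudoalgebras of Bakalov, D'Andrea and Kac \cite{bdk}, from which we take three theorems. What we add is the analysis of Lorentz covariance and of the law (\ref{kr}). On the way we obtain an analogue, for gauge algebras, of the Coleman-Mandula theorem \cite{cm}. The special role that it gives to diffeomorphisms was found for spin-two fields, perturbatively and with restrictions on derivatives, by Wald and by Cutler and Wald \cite{wald}.

Section 2 determines the structure of relativistic gauge algebras. Section 3 applies it to form-valued parameters and proves nilpotency. Section 4 derives the ``no go'' for Yang-Mills actions and shows that the result is sharp.

\section{Gauge Parameters and Structure Theorem}

Let space-time be flat, of dimension $D\geq4$ and any signature. The parameters $\ep(x)$ take values in a finite-dimensional tensor representation $E$ of the Lorentz group. They act on the fields by $\delta_\ep\Phi=\sum_I f_I(\Phi)\,\partial^I\ep$, where the sum is finite and the $f_I$ are local functions, smooth near $\Phi=0$. Throughout the paper we assume that
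\begin{equation}
[\delta_\ep,\delta_{\ep'}]=\delta_{[\ep,\ep']}, \label{close}
\end{equation}
where $[\ep,\ep']$ is a field-independent bidifferential operator of finite order, and that both $\delta$ and the bracket are covariant under the connected Poincar\'e group. We allow (\ref{close}) to hold only modulo local, covariant field equations that are preserved by the $\delta_\ep$ and solved by $\Phi=0$. All identities among the $\delta_\ep$ are then read modulo these equations.

We complexify and pass to plane waves. Let $G={\rm Spin}(D,\C)$. The bracket is given by a polynomial $c$:
\[
[\,u\,e^{k\cdot x},v\,e^{l\cdot x}]=c(k,l)(u,v)\,e^{(k+l)\cdot x},\qquad u,v\in E,\quad k,l\in\C^D .
\]
A multilinear differential identity with constant coefficients that holds on plane waves holds for all smooth parameters, so nothing is lost.

Let $H=\C[P_1,\dots,P_D]$, and let $F=H\otimes E$ be the module of polynomials $a(P)$ with values in $E$. Define
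\begin{equation}
(a_kb)(P)=c(k,P-k)\big(a(k),b(P-k)\big).
\end{equation}
Let $N\subset F$ consist of those $a$ for which $a(k)e^{k\cdot x}$ acts trivially on the fields for all $k$. We call $L=F/N$ the \emph{gauge algebra}. It is torsion-free over $H$, since a plane wave acts by $e^{k\cdot x}$ times a polynomial in $k$. By (\ref{close}), the operators $a_k$ descend to $L$, where for $h\in H$ they satisfy
\begin{equation}
(ha)_k=h(k)\,a_k,\qquad a_k(hb)=h(P-k)\,a_kb,\qquad [a_k,b_l]=(a_kb)_{k+l}, \label{ax}
\end{equation}
together with $a_kb=-b_{P-k}a$. These are the axioms of a finite Lie pseudoalgebra over $H$ \cite{bdk}, with $\partial=P$ and $\lambda=-k$. The group $G$ acts by $(ga)(P)=g\,a(g^{-1}P)$, and $g(a_kb)=(ga)_{gk}(gb)$.

Subalgebras and ideals are understood to be $H$-submodules, and homomorphisms to be $H$-linear. A \emph{module} over $L$ is a finitely generated $H$-module with operators $a_k$, polynomial in $k$, that obey (\ref{ax}). We write $\m_k\subset H$ for the ideal of polynomials vanishing at $k$, and $\m=\m_0$. The \emph{fibre} of an $H$-module $X$ at $k$ is $X/\m_kX$.

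There are three basic examples. The Yang-Mills algebra $\Cur\g=H\otimes\g$ has $c(u,v)=[u,v]$. The algebra of vector fields $W=H\otimes\C^D$ has
\begin{equation}
c(k,l)(u,v)=(u\cdot l)\,v-(v\cdot k)\,u . \label{W}
\end{equation}
The divergence-free vector fields form the subalgebra $S=\{a\in W: P\cdot a=0\}$. It is generated over $H$ by the elements $\omega P$, with $\omega$ an antisymmetric matrix. Its fibre is $k^\perp$ at $k\neq0$, and $\Lambda^2$, given by the linear terms, at $k=0$.

We use the following results of \cite{bdk}. The first two are in Section 13 of that paper; for the form given to the third, see also Section 3.1 of \cite{dm}.
\begin{enumerate}
\item A finite Lie pseudoalgebra $L$ has a largest solvable ideal $R$. The quotient $L/R$ is a direct sum of algebras $A$, $\Cur\g$ and $A\ltimes\Cur\g$, where $A$ is a non-zero subalgebra of $W$ and $\g$ is finite-dimensional and semisimple.\footnote{In \cite{bdk}, $\g$ is taken simple. We need only this weaker statement, in which one $A$ may act on several simple factors.}
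\item Every non-zero subalgebra of $W$ is simple.
\item A module $M$ over a solvable algebra $R$ has a filtration $0=M_0\subset\dots\subset M_n=M$ by submodules, in which each step $M_i/M_{i-1}$ is generated over $H$ by a vector $v_i$ with
\begin{equation}
a_kv_i=\varphi_i(a)(k)\,v_i,\qquad a\in R. \label{wt}
\end{equation}
The \emph{weights} $\varphi_i:R\to H$ are $H$-linear, and a step with $\varphi_i\neq0$ is free of rank one.
\end{enumerate}
We also need three standard facts about $G$.
\begin{itemize}
\item[(a)] It has no proper subgroup of finite index, so it acts trivially on any finite set.
\item[(b)] For $0\leq q\leq D-3$, the representation $\Lambda^q$ contains the vector only if $q=1$, and a constituent of $\Lambda^2$ only if $q=2$.
\item[(c)] For $k^2\neq0$, the stabilizer $G_k$ has no non-trivial character and is irreducible on $k^\perp$. For $1\leq q\leq D-2$, it leaves no non-zero linear form on $\Lambda^q/(k\wedge\Lambda^{q-1})\simeq\Lambda^q(k^\perp)$ invariant.
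\end{itemize}

To bring in Lorentz covariance, we first check that a subalgebra $A\subset W$ has only one embedding $\theta$ into $W$. Rigidity statements of this kind go back to \cite{bdk}; here is a direct argument. Take $0\neq a\in A$, put $a'=\theta a$, and choose momenta with $k_1+\dots+k_m=0$. By (\ref{W}), $T=a_{k_1}\cdots a_{k_m}$ acts on $W$ as multiplication by
\[
Q(P)=\prod_i a(k_i)\cdot P
\]
plus a matrix of degree less than $m$. Define $T'$ and $Q'$ in the same way from $a'$. The element $(T-Q)^na$ has degree at most $\deg a+n(m-1)$. If $Q'\neq Q$, its image $(T'-Q)^na'$ under $\theta$ has degree $\deg a'+nm$. This is impossible for large $n$, because the $H$-linear map $\theta$ is given by a matrix of rational functions and raises degrees by a bounded amount. Hence $Q'=Q$.

For a fixed generic $P$, the cases $m=2,3$ show that the rational function $r(k)=a'(k)\cdot P\,/\,a(k)\cdot P$ is non-zero and satisfies $r(k+l)=r(k)r(l)$. Its logarithmic derivative is therefore constant, which for a rational function forces $r=1$. Thus $a'=a$.

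Now let $\pi_1,\dots,\pi_n$ be distinct non-zero homomorphisms $L\to W$. By result 2, their kernels $I_j$ are maximal ideals, and by the uniqueness just proved they are distinct. So $\pi_j(I_i)=\pi_j(L)$ for $i\neq j$. A simple algebra equals its own bracket, so iterated brackets give $\pi_j(I_1\cap\dots\cap I_{j-1})=\pi_j(L)$. The rank of $I_1\cap\dots\cap I_j$ therefore drops at each $j$, and $n\leq{\rm rank}\,L$. The group $G$ permutes this finite set by $\pi\mapsto g\pi g^{-1}$. By (a), \emph{every homomorphism $L\to W$ commutes with $G$}.

It remains to find the non-zero $G$-invariant subalgebras $A\subset W$. Put $A(k)=\{a(k):a\in A\}$. For $k^2\neq0$ this space is $G_k$-invariant, so it is $0$, $\C k$, $k^\perp$ or $\C^D$.

Suppose that $A\not\subset S$. For generic $k$, both $A(k)$ and $A(-k)$ contain $k$, and (\ref{W}) gives $-2k^2k\in A(0)$. By invariance $A(0)=\C^D$, and so $A(k)=\C^D$ for generic $k$. Given $P\neq0$, apply (\ref{W}) with $k$ generic, $l=P-k$, $v\cdot k=0$ and $u\cdot l\neq0$. This gives $k^\perp\subset A(P)$, and varying $k$ gives $A(P)=\C^D$. Thus $A$ maps onto every fibre of $W$, and $A=W$ by Nakayama's lemma.

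Suppose instead that $A\subset S$, so that $A(k)=k^\perp$ for generic $k$. The same choice, now with $u\in k^\perp$ and $v\in k^\perp\cap l^\perp$, gives $A(P)=P^\perp$ for $P\neq0$. If $a,b\in A$ have $a(k)=u$ and $b(-k)=v$, transversality gives
\[
(a_kb)(P)=(u\cdot P)\,v-(v\cdot P)\,u+O(P^2).
\]
As $k$ and $u,v\in k^\perp$ vary, these linear terms span $\Lambda^2$. So $A$ maps onto every fibre of $S$, and $A=S$. We have proved our first result.

\begin{theorem}\label{t1}
For $D\geq4$ and any $E$, the quotient $L/R$ is a direct sum of algebras $\Cur\g$, $W$, $S$, $W\ltimes\Cur\g$ and $S\ltimes\Cur\g$, with $\g$ semisimple. The projections of $L$ onto the factors $W$ and $S$ are Lorentz covariant.
\end{theorem}

\section{Non-Abelian Extensions}

We begin with scalar and 1-form parameters, $E=V_0\oplus(\Lambda^1\otimes V_1)$, where $V_0$ and $V_1$ are internal spaces. For the moment the transformation law of the fields is arbitrary.

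The fibre of $L/R$ at $0$ is a quotient of $E$, so by (b) it contains no constituent of $\Lambda^2$. This excludes the factors $S$. Let $\Cur\g$ be the sum of all the Yang-Mills factors. It is the common kernel of the projections onto the factors $W$, hence $G$-invariant, and it is a direct summand as an $H$-module. So $\g$ is a subrepresentation of the fibre at $0$, on which $G$ acts by automorphisms. All derivations of $\g$ are inner, so this action gives an equivariant map $\Lambda^2=\mathfrak{so}(D)\to\g$, which must vanish. Thus $\g$ consists of Lorentz scalars.

\begin{theorem}\label{t2}
With scalar and 1-form parameters, $L/R$ has no factor $S$, and its Yang-Mills factors have total dimension at most $\dim V_0$. With 1-form parameters alone, $L/R$ is zero or a sum of copies of $W$.
\end{theorem}

The bracket of \cite{bc}, for semisimple $\g$, is $\Cur(\g^{\oplus D})$, so it is one of those excluded. More generally, suppose that 1-form parameters act covariantly by $\delta\psi=i\mathsf{M}(\beta)\psi$ and close as in (\ref{close}), where $\mathsf{M}(\beta)$ is a Hermitian matrix linear in $\beta$ and its derivatives. The gauge algebra of $\psi$ lies in $\Cur\mathfrak{gl}_n$. There $a_{-k}a_k$ is a constant matrix, so it satisfies a polynomial equation with constant coefficients. On $W$ it satisfies none when $a(\pm k)\neq0$, since it raises degrees by two. So there is no quotient $W$, and the algebra is solvable. By (\ref{wt}), the commutators $[\mathsf{M}(\beta),\mathsf{M}(\beta')]$ are nilpotent. Being anti-Hermitian, they vanish.

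We now impose the KR law. Take
\[
E=V_0\oplus E_+,\qquad E_+=\bigoplus_{q=1}^{D-3}\Lambda^q\otimes V_q,\qquad F_+=H\otimes E_+ .
\]
Let the fields consist of the corresponding potentials $B$, of degrees $1\leq p\leq D-2$, and of arbitrary matter fields $\psi$, with
\begin{equation}
\delta_\ep B=d\ep+O(\Phi),\qquad \delta_\ep\psi=O(\Phi). \label{law}
\end{equation}
We do not assume that exact parameters act trivially, or any other reducibility relation.

By (\ref{law}), the closed parameters are exactly those that fix $\Phi=0$. Hence \emph{the bracket of two closed parameters is closed}. In particular,
\[
Z=\{a\in F: P\wedge a(P)=0\}
\]
contains $N$ and defines a $G$-invariant subalgebra of $L$. By exactness of the Koszul complex in degrees below $D$, $Z$ is generated by the elements $P\wedge\lambda$ with constant $\lambda$. So $Z\subset\m F_+$, and every closed plane wave with $k\neq0$ is $a(k)e^{k\cdot x}$ for some $a\in Z$. Since $a_kb$ vanishes at $P=0$ for $a,b\in Z$, we obtain
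\begin{equation}
[\,u\,e^{k\cdot x},v\,e^{-k\cdot x}]=0\qquad\mbox{if } k\neq0,\quad k\wedge u=k\wedge v=0. \label{opp}
\end{equation}
We draw the consequences in four steps.

\medskip\noindent\emph{Step 1: there are no factors $W$ or $S$.}
Let $\pi:L\to W$ be a non-zero homomorphism. It is given by a covariant polynomial matrix $\pi(P)=\pi^{(0)}+\pi^{(1)}(P)+\cdots$ from $E$ to $\C^D$. By (b), $\pi^{(0)}$ vanishes except on 1-forms, where $\pi^{(0)}(w\otimes v)=f(v)\,w$ for a linear form $f$.

The invariant subalgebra $\pi(Z)$ vanishes at $P=0$, so it is $0$ or $S$. The linear terms of its elements are multiples of $P$, so it is not $S$. Hence $\pi(Z)=0$, which gives $f=0$ and $\pi^{(0)}=0$.

It follows that $\pi(L)=S$, and $\pi^{(1)}$ is a non-zero equivariant map $E\to\Lambda^2$. By (b), this requires $D\geq5$ and $\pi^{(1)}(P)(\omega\otimes v)=f'(v)\,\omega P$ on 2-forms, with $f'\neq0$. This does not vanish for $\omega=P\wedge\lambda$, contrary to $\pi(Z)=0$.

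\medskip\noindent\emph{Step 2: $F_+$ maps into $R$.}
By Step 1, $L/R=\Cur\g$ with $\g$ semisimple or zero. The projection is a polynomial family of surjections $\pi(k):E\to\g$. For $k\neq0$, let $C(k)\subset\g$ be the image of $\{u:k\wedge u=0\}$. Constant parameters are closed and map onto $\g$, so $C(k)$ is an ideal of $\g$. If $\pi(Z)\neq0$, then for generic $k$ the ideals $C(k)$ and $C(-k)$ contain a common simple factor. But they commute, by (\ref{opp}). Hence $\pi(k)(k\wedge\lambda)=0$, and the term linear in $k$ shows that $\pi(0)E_+=0$.

So $G$ acts trivially on the fibre of $\Cur\g$ at $0$, and by (\ref{ax}) it commutes with all the operators $a_0$. For $k^2\neq0$, these operators make the fibre at $k$ the adjoint representation of $\g$. By Schur's lemma $G_k$ acts on each simple factor of that fibre by a character, which is trivial by (c). Thus $\pi(k)$ is $G_k$-invariant and annihilates every $k\wedge\lambda$. By (c), $\pi(k)E_+=0$, first for $k^2\neq0$ and then for all $k$.

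\medskip\noindent\emph{Step 3: the weights vanish on $F_+$.}
Let $M$ be any torsion-free $L$-module with a compatible action of $G$, such that
\begin{equation}
a_{-k}\,a_k\,M\subset\m M\qquad\mbox{for all } a\in Z,\ k\neq0. \label{C}
\end{equation}
The module $M=L$ has this property. Indeed, for $b\in F$,
\[
(a_{-k}a_kb)(0)=\big[\,a(-k)e^{-k\cdot x},[\,a(k)e^{k\cdot x},b(0)]\,\big].
\]
The inner bracket is closed because the constant $b(0)$ is closed, so the outer one vanishes by (\ref{opp}).

Apply result 3 to the action of $R$ on $M$. Suppose that $\varphi_j(a)\neq0$ for some $a\in Z$. Choose $k\neq0$ such that $t=\varphi_j(a)(k)\,\varphi_j(a)(-k)\neq0$. The operator $T=a_{-k}a_k$ is $H$-linear by (\ref{ax}), and acts on the $i$-th step as the number $t_i=\varphi_i(a)(k)\,\varphi_i(a)(-k)$. So $M$ is the direct sum, as an $H$-module, of the generalized eigenspaces of $T$.

The summand $M^t$ is built from the steps with $t_i=t$. These are free, so $M^t$ is free and non-zero. But $T$ is invertible on $M^t$, and (\ref{C}) gives
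\[
M^t=TM^t\subset M^t\cap\m M=\m M^t ,
\]
which is impossible. Hence all the weights vanish on $Z$.

Next we show that the weights are Lorentz invariant. A step with $\varphi_i\neq0$ is irreducible: its submodules are ideals of $H$ stable under generic translations, so their zero sets are empty or all of $\C^D$. Such a step also determines $\varphi_i$, since an isomorphism of free modules of rank one is a constant. On the other steps $R$ acts trivially. By Schreier's refinement theorem, the finite set of non-zero weights does not depend on the filtration. So $G$ permutes it, and fixes each weight by (a).

A weight therefore gives, for $k^2\neq0$, a $G_k$-invariant linear form on $E_+$ that annihilates every $k\wedge\lambda$. By (c), it vanishes on $F_+$.

\medskip\noindent\emph{Step 4: the common kernel of the weights is an ideal acting nilpotently.}
Call this kernel $I\subset R$. Its elements lower the filtration, so any product of $n$ operators from $I$ vanishes on $M$. Let $a\in I$, $y\in L$ and $b=y_la\in R$. Apply the derivation $[y_l,\,\cdot\,]$ to $(a_k)^n=0$, $n$ times. The result is $n!\,(b_{k+l})^n$ plus products of operators from $R$, each of which still contains a factor $a_k$. These products vanish on every step. So $\varphi_i(b)(k+l)=0$ for all $i$ and $k$, and $b\in I$. Thus $I$ is an ideal of $L$.

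Finally, let $K_j\subset M$ be the submodule annihilated by all products of $j$ operators from $I$. By (\ref{ax}), $M/K_j$ is torsion-free. If $K_{j+1}$ and $K_j$ have equal rank they therefore coincide, and the sequence is constant from then on. Since it reaches $M$, it does so for some $j\leq{\rm rank}\,M$.

\medskip
Taking $M=L$, whose rank is at most $\dim E$, we reach the main result.

\begin{theorem}\label{t3}
Let $D\geq4$. Consider local, Poincar\'e covariant gauge transformations of the form (\ref{law}), for finitely many potentials of degrees $1\leq p\leq D-2$ and arbitrary matter, which close off shell or on shell as in (\ref{close}). Then the transformations associated with the potentials of degree $p\geq2$ generate a nilpotent ideal: every iterated commutator of $\dim E+1$ of its elements vanishes. In particular, if there are no 1-form potentials, the whole gauge algebra is nilpotent.
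\end{theorem}

\section{Curvature, Matter and Gauge Theories}

A Yang-Mills action requires a curvature that transforms linearly. By a \emph{local representation} we mean a Poincar\'e covariant bidifferential operator $\sigma(\ep)\Psi$, on fields with values in a finite-dimensional space $U$, such that $\sigma([\ep,\ep'])=[\sigma(\ep),\sigma(\ep')]$ and $\sigma(\ep)=0$ whenever $\delta_\ep=0$. It makes $M=H\otimes U$ an $L$-module. A \emph{curvature} is a collection of local forms, of the same degrees and multiplicities as $dB$, which satisfies identically
\begin{equation}
\cH=dB+O(\Phi^2),\qquad \delta_\ep\cH=-\sigma(\ep)\,\cH \label{curv}
\end{equation}
for some local representation $\sigma$.

Let $\alpha$ be a closed parameter. Then $\delta_\alpha\Phi=O(\Phi)$, and the part of (\ref{curv}) linear in the fields says that $\sigma(\alpha)dB$ is exact for every $B$. So $\sigma(\alpha)$ maps closed forms to closed forms. These forms have degree at most $D-1$, so the argument for (\ref{opp}) applies again: a closed parameter of momentum $-k\neq0$ annihilates every closed form of momentum $k$. Constant forms are closed, and (\ref{C}) follows for $M$ exactly as it did for $L$.

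Condition (\ref{C}) also holds trivially for any local representation, such as that of a matter field, in which exact parameters act as zero. In both cases Steps 3 and 4 give
\begin{equation}
\sigma(\beta_1)\cdots\sigma(\beta_r)=0,\qquad r=\dim U, \label{nil}
\end{equation}
for all parameters $\beta_i$ of positive degree.

Now take Euclidean signature, as in \cite{bc}. A \emph{Yang-Mills action} is
\begin{equation}
S_{\rm YM}=\int d^Dx\,\langle\cH,\cH\rangle ,
\end{equation}
where the inner product is positive definite and the $\sigma(\ep)$ are formally anti-Hermitian for real $\ep$, which makes the action invariant. An anti-Hermitian nilpotent operator vanishes, because $\sigma^2\Psi=0$ implies $\int|\sigma\Psi|^2=0$ for $\Psi$ of compact support. This gives the ``no go''.

\begin{theorem}\label{t4}
Under the hypotheses of Theorem \ref{t3}, and in any signature, the parameters of positive degree act nilpotently on every curvature, as in (\ref{nil}). In any Yang-Mills action they leave the curvature strictly invariant, $\delta_\beta\cH=0$. Likewise, they act trivially in every unitary local representation in which exact parameters act trivially.
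\end{theorem}

We end by showing that Theorem \ref{t3} is sharp.

\emph{The algebra need not be Abelian.} Take three 2-forms, with $\delta B^1=d\beta^1$, $\delta B^2=d\beta^2$ and
\[
\delta B^3=d\beta^3+d\big((d\beta^1)_{\mu\nu}\big)\wedge d\big((B^2)^{\mu\nu}\big).
\]
These transformations preserve the free action. They close with $[\beta,\beta']^1=[\beta,\beta']^2=0$ and
\[
[\beta,\beta']^3=(d\beta'^1)_{\mu\nu}\,d\big((d\beta^2)^{\mu\nu}\big)-(\beta\leftrightarrow\beta'),
\]
which is not a closed form in general.

\emph{The range of $p$ cannot be enlarged.} For $p=1$ there is Yang-Mills theory. For $p=D-1$, use the action of vector fields $\xi$ on $x^\mu+X^\mu(x)$,
\begin{equation}
\delta X=\xi+\xi\cdot\partial X. \label{X}
\end{equation}
Setting $i_\xi{\rm vol}=d\beta$ and $B=i_X{\rm vol}$ gives a law of the form (\ref{law}) with the simple gauge algebra $S$, familiar from the Nambu-Poisson five-brane \cite{hm}. The invariant action $\int(\det(1+\partial X)-1)^2$ is a deformation of the free one. This example therefore lies within the scope of \cite{hk}, where algebras related by field-dependent redefinitions are identified. For $p=D$, the law $\delta B=d\,i_\xi({\rm vol}+B)$ with $\beta=i_\xi{\rm vol}$ has gauge algebra $W$.

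\emph{Lorentz invariance is needed.} For even $D$ and a constant symplectic form $\omega$, put $\beta=i_\xi\omega$. The 2-form law $\delta B=\mathcal{L}_\xi(\omega+B)=d\beta+\mathcal{L}_\xi B$ is translation invariant and has gauge algebra $W$.

\emph{St\"uckelberg shifts must be excluded.} In (\ref{X}) take $\xi^\mu=\beta^\mu$, regard $X$ as a 1-form, and set $\delta B=d(\delta X)$. This is Poincar\'e covariant, violates only the second equation of (\ref{law}), and has gauge algebra $W$. Theorems \ref{t1} and \ref{t2} do not use (\ref{law}), so they remain valid in the presence of such shifts.

Our theorems do not cover brackets that depend on the fields, for which the perturbative results \cite{hk,bhs} remain the reference. Nor do they cover non-local brackets, fermionic parameters or infinitely many parameters.

\end{document}
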